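\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Classification of Threshold Commutants]{Lipschitz Functions mod Trace-Class and the Classification of Threshold Commutants mod Normed Ideals}
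\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $A,B$ are Hermitian operators with trace-class difference and $h$ is bi-Lipschitz on the union of their spectra, then $h(A)-Uh(B)U^*$ is trace-class for some unitary $U$ arbitrarily close to $I$. Thus the norm closure of the commutant mod trace-class of a Hermitian operator is unchanged by bi-Lipschitz functional calculus, although the commutant mod trace-class itself is not. This leads to a complete classification of the $C^*$-algebras arising from threshold commutants, for commuting $n$-tuples with perfect spectrum. For pairs of commuting operators the invariance mod trace-class fails.
\end{abstract}
\maketitle

\section{Introduction}

For an $n$-tuple $\tau$ of commuting Hermitian operators, let $\sE(\tau;\sJ)$ be the algebra of operators commuting with $\tau$ modulo a normed ideal $\sJ$. The threshold ideal for $n$-tuples is the Lorentz ideal $\sC_n^-$, which is the trace-class $\sC_1$ when $n=1$. Voiculescu showed that if the absolutely continuous part of $\tau$ has integrable multiplicity, then the image of $\sE(\tau;\sC_n^-)$ in the Calkin algebra is a $C^*$-algebra (see \cite{V4} and the survey \cite{V5}). In \cite{V6}, extending his work with Bourgain \cite{BV}, he proved that its centre is the algebra of continuous functions on the spectrum of $\tau$, if the spectrum is perfect. So the $C^*$-algebra remembers the topology of the spectrum. We determine here everything that it remembers about $\tau$.

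The difficult case is the basic one, a single operator and the trace-class. For the ideals $\sC_p$ and $\sC_p^-$ with $1<p<\infty$, a bi-Lipschitz change of variables does not affect $\sE(\tau;\sJ)$ (\cite{PS}, \cite{KPSS}). The resulting isomorphisms were noted for $\sC_2$ in \cite[6.1]{V3}. For the trace-class this runs into Krein's question whether $A-B\in\sC_1$ implies $f(A)-f(B)\in\sC_1$ for Lipschitz $f$. Farforovskaya \cite{Fa} showed that it does not, and adding a linear function makes her example bi-Lipschitz. The functions with this property are the operator Lipschitz ones (see \cite{AP}). For general Lipschitz $f$, the optimal ideal containing $f(A)-f(B)$ is the weak trace-class \cite{CPSZ}.

Our main result is that this obstruction disappears after an arbitrarily small rotation. If $h$ is bi-Lipschitz on the union of the spectra, then $h(A)-Uh(B)U^*\in\sC_1$ for a unitary $U$ as close to $I$ as we wish (Corollary~\ref{rot}). Equivalently, $\sE(T;\sC_1)$ and $\sE(h(T);\sC_1)$ have the same norm closure (Theorem~\ref{main}). The Carey--Pincus theorem \cite{CP} decides unitary equivalence mod $\sC_1$, but does not locate the unitary, and that is the point here. Along the way we show that for every Lipschitz $f$ the difference $f(B)-f(A)$ is a trace-class operator plus a commutator of $B$ with an operator of small norm (Theorem~\ref{dec}).

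This gives the classification (Theorem~\ref{class}). Two threshold $C^*$-algebras of $n$-tuples with perfect spectra are isomorphic iff there is a bi-Lipschitz homeomorphism of the spectra matching the absolutely continuous multiplicity functions. These homeomorphisms are exactly the ones induced on the centres by isomorphisms. The trace-class result is special to one operator: we construct a Lipschitz $f$ so that $T$ and $(T,f(T))$ give non-isomorphic $C^*$-algebras mod $\sC_1$ (Theorem~\ref{plane}). The $K_1$-problem of \cite{V6} is not treated here.

The proofs use Calder\'on's lemma from \cite{Ca}, analytic partitions of unity in the manner of Bourgain \cite{Bo}, and stopping time arguments modelled on the corona constructions of \cite{Ga} and \cite{DS}.

There are six further sections. Section~2 fixes notation and lists the results we use. Section~3 proves a trace inequality for matrices. Section~4 applies it to monotone functions, and Section~5 removes monotonicity. Section~6 is about isomorphisms. Section~7 gives the example for pairs.

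\section{Preliminaries}

Hilbert spaces are separable and operators are bounded. We write $\sK$ for the compact operators and $p$ for the map onto the Calkin algebra. Normed ideals $(\sJ,|\ |_{\sJ})$ are as in \cite{GK}. We always assume that the finite rank operators are dense in $\sJ$ and that $\sJ\ne\sK$. Then the norm $\phi(m)$ of a projection of rank $m$ tends to infinity. The dual ideal $\sJ^*$ consists of compact operators unless $\sJ=\sC_1$. The norm of $\sC_p$ is $|\ |_p$, and $\sC_p^-$ is the Lorentz $(p,1)$-ideal.

Let $\tau=(T_j)_{1\le j\le n}$ be commuting Hermitian operators on $\sH$, with joint spectrum $\sigma(\tau)$, spectral measure $E(\cdot)$ and commutant $(\tau)'$. We put
\[
\sE(\tau;\sJ)=\{X\mid [T_j,X]\in\sJ,\ 1\le j\le n\}.
\]
We denote by $\sA(\tau;\sJ)$ its closure in operator norm and we set $\sQ(\tau;\sJ)=p(\sA(\tau;\sJ))$. If $X=X^*$ and $\psi$ is smooth, then $|[\tau,\psi(X)]|_{\sJ}\le C|[\tau,X]|_{\sJ}$, where $C$ depends only on the $L^1$-norm of the Fourier transform of $\psi'$. The quasicentral modulus $k_{\sJ}(\tau)$ is the least possible value of $\liminf|[\tau,A_m]|_{\sJ}$ for finite rank $0\le A_m\uparrow I$. The multiplicity function of the Lebesgue absolutely continuous part is $mac(\tau)$. We shall use the following facts.

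\medskip
(P1) If $k_{\sJ}(\tau)<\infty$, then $\sQ(\tau;\sJ)=p(\sE(\tau;\sJ))$, and this is the algebra $\sE/\sK(\tau;\sJ)$ of \cite{V6}. For $\sJ=\sC_n^-$ the hypothesis means that $mac(\tau)$ is integrable (\cite{V4}, \cite{V5}). Working with the closure lets us drop it.

(P2) If $\sigma(\tau)$ is perfect, the centre of $\sQ(\tau;\sJ)$ is $p(C^*(\tau))\simeq C(\sigma(\tau))$. This is immediate from \cite[Theorem 3.1]{V6}.

(P3) There is a largest projection $E_s\in(\tau)'$ so that $\tau_s=\tau|E_s\sH$ has $k_{\sJ}(\tau_s)=0$. We put $E_a=I-E_s$ and $\tau_a=\tau|E_a\sH$. For $\sJ=\sC_n^-$, $\tau_a$ is the Lebesgue absolutely continuous part. If $\tau_1$ is a commuting tuple with $k_{\sJ}(\tau_1)=0$ and spectrum inside the essential spectrum of $\tau$, then $\tau\oplus\tau_1$ and $\tau$ are unitarily equivalent mod $\sJ$ (\cite{V1}, \cite{V2}).

(P4) If $f$ is Lipschitz on $\bR^n$, then $[f(\tau),X]$ is obtained from the $[T_j,X]$ by linear maps which are bounded on all $\sC_p$, $1<p<\infty$ (\cite{KPSS}, \cite{CSZ}). By interpolation they are bounded on $\sC_p^-$, $1<p<\infty$.

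\medskip
A map is $M$-bi-Lipschitz if it multiplies distances by factors in $[1/M,M]$. We write $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$.

\section{A trace inequality}

In this section all operators are matrices and $C$ denotes absolute constants. For functions on $\bR$, $\|\ \|_r$ is the $L^r$-norm, matrix values being measured in $|\ |_2$.

Fix $W$ with $\|W\|\le1$, an invertible $G\ge0$, and $L$ with $\im L=-G^2$. The resolvent $R(z)=(L-z)^{-1}$ is analytic near the closed upper half-plane, and for $y=\im z\ge0$
\begin{equation}\label{imR}
\im R=R^*(y+G^2)R=R(y+G^2)R^*.
\end{equation}
So $\Tr(H^*(\im R)H)$ is a nonnegative harmonic function for every $H$. Its integral over each horizontal line is $\pi|H|_2^2$.

Put $\Lambda=|[L,W]|_1$ and write $[L,W]=S_1S_2$ with $|S_1|_2^2=|S_2|_2^2=\Lambda$. Given $G_1,G_2$, let $a=G_1RS_1$ and $b=S_2RG_2$. Define $F=F[G_1,G_2]$ on the closed upper half-plane by
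\[
F'=\Tr(a'b)=\Tr(G_1R^2[L,W]RG_2),\qquad F(\infty)=0.
\]
Then $F=O(|z|^{-2})$. Calder\'on's lemma \cite{Ca} gives
\begin{equation}\label{cald}
\|F\|_r\le C_{p,q}\|a\|_p\|b\|_q,\qquad 1/r=1/p+1/q,\quad 1<p,q<\infty.
\end{equation}
Indeed, the area function of $F$ is at most the area function of $a$ times the nontangential maximal function of $b$. The estimates for these hold for Hilbert space valued functions, so the constant does not depend on the dimension. We shall improve \eqref{cald} using the boundedness of $W$.

\begin{lemma}\label{weak}
For every integer $N\ge1$ and every $\lambda>0$,
\[
\lambda\,|\{x\in\bR\mid |F(x)|>\lambda\}|\le C\bigl(N^{-1/2}\|a\|_2\|b\|_2+N^2|G_1|_2|G_2|_2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $a,b\ne0$. Put $\eta=|G_1|_2|G_2|_2$ and $u=\Tr(G_1RWG_2)$. Polarization and Kolmogorov's weak type theorem give $\lambda|\{|u|>\lambda\}|\le C\eta$. Let
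\[
\varphi_\zeta(z)=(z-\zeta)\Tr(G_1R(z)WR(\zeta)G_2).
\]
Since $R(\zeta)[L,W]R(\zeta)=[W,R(\zeta)]$, the resolvent identity gives
\begin{equation}\label{incr}
\Tr\bigl((a(z)-a(\zeta))b(\zeta)\bigr)=\varphi_\zeta(z)-u(z)+u(\zeta).
\end{equation}

Let $z_t$ be planar Brownian motion, stopped at the time $t_\infty$ when it hits $\bR$. Let $\bP_\zeta$ be its law when started at $\zeta$, where $y=\im\zeta>0$. The matrix $\Theta=(L-\bar\zeta)R(\zeta)$ is a contraction. With $\omega=(z-\zeta)/(z-\bar\zeta)$ we have
\[
(z-\zeta)R(z)=2iy\,\omega\,R(\zeta)(I-\omega\Theta)^{-1},\qquad \re(I-\omega\Theta)^{-1}\ge0.
\]
By polarization, $\varphi_\zeta/\omega$ is a combination, with unimodular coefficients, of four analytic functions $g$ with $\re g\ge0$ and $|g(\zeta)|\le Cy|G_1R(\zeta)|_2|R(\zeta)G_2|_2$. The harmonic function $\re(g/(g+\lambda))$ is nonnegative, and it is at least $1/2$ where $|g|\ge\lambda$. Hence $\bP_\zeta(\sup_t|g(z_t)|>\lambda)\le2|g(\zeta)|/\lambda$. By \eqref{imR},
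\begin{equation}\label{kolm}
\bP_\zeta\bigl(\sup_t|\varphi_\zeta(z_t)|>\lambda\bigr)\le C\lambda^{-1}\sqrt{w_1(\zeta)w_2(\zeta)},
\end{equation}
where $w_1=\Tr(G_1(\im R)G_1^*)$ and $w_2=\Tr(G_2^*(\im R)G_2)$.

Choose $y_0$ so large that $|F|+|u|\le\lambda$ on the line $\im z=y_0$. Let $\bP=\int\bP_{x+iy_0}\,dx$, with integral $\mathbb E$. Under $\bP$ the endpoint $z_{t_\infty}$ is distributed by Lebesgue measure. Fix $\kappa>0$ and put $t_0=0$. Let $t_{j+1}$ be the first $t\ge t_j$ with $|b(z_t)-b(z_{t_j})|_2=\kappa$, or $t_\infty$ if there is none. Put $\zeta_j=z_{t_j}$. By orthogonality of martingale increments,
\[
\bP(t_N<t_\infty)\le\|b\|_2^2/(N\kappa^2).
\]
By It\^o's formula and \eqref{incr},
\[
F(\zeta_N)=F(\zeta_0)+u(\zeta_0)-u(\zeta_N)+\sum_{j<N}\varphi_{\zeta_j}(\zeta_{j+1})+Y,
\]
where
\[
Y=\sum_{j<N}\int_{t_j}^{t_{j+1}}\Tr\bigl(a'(z_t)(b(z_t)-b(\zeta_j))\bigr)\,dz_t,\qquad \mathbb E|Y|^2\le\kappa^2\|a\|_2^2.
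\]
Optional stopping gives $\mathbb Ew_i(\zeta_j)=\pi|G_i|_2^2$. So the strong Markov property, \eqref{kolm} and Cauchy--Schwarz give
\[
\bP(|\varphi_{\zeta_j}(\zeta_{j+1})|>\lambda/N)\le CN\eta/\lambda.
\]
(The term vanishes if $\zeta_j$ is real.) Altogether,
\[
|\{|F|>4\lambda\}|\le\frac{\|b\|_2^2}{N\kappa^2}+\frac{\kappa^2\|a\|_2^2}{\lambda^2}+\frac{CN^2\eta}{\lambda}.
\]
Take $\kappa^2=\lambda\|b\|_2/(\sqrt N\|a\|_2)$.
\end{proof}

\begin{lemma}\label{strong}
$\|F[G,G]\|_1\le C\Lambda^{9/10}|G|_2^{1/5}$.
\end{lemma}

\begin{proof}
Here $a=GRS_1$ and $b=S_2RG$, so $\|a\|_2^2=\|b\|_2^2=\pi\Lambda$ by \eqref{imR}. Put $\eta=|G|_2^2$. If $\Lambda\le\eta$, then \eqref{cald} suffices, so assume $\Lambda>\eta$.

Let $\Omega$ be the $H^2$ function in the lower half-plane whose real part on $\bR$ is $|a|_2+|b|_2$. For $k\in\mathbb Z$ put
\[
\theta_k=\frac{\Omega}{2^k+\Omega}-\frac{\Omega}{2^{k+1}+\Omega},\qquad m_k=4^k\int_{\bR}\min(1,2^{-k}|\Omega|)^3\,dx.
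\]
Since $\re\Omega>0$, we have $|\theta_k|\le\min(2^{-k}|\Omega|,2^k/|\Omega|)$ and $\sum\theta_k=1$. Also $\sum m_k\le C\|\Omega\|_2^2\le C\Lambda$. Put $g_k=|G\theta_k(L)|_2^2+|\theta_k(L)G|_2^2$. As $\sum|\theta_k|^2\le C$, von Neumann's inequality for rows and columns gives $\sum g_k\le C\eta$.

We have $F[G,G]=\sum_{k,l}F_{kl}$, where $F_{kl}=F[G\theta_k(L),\theta_l(L)G]$. The functions associated with $F_{kl}$ are $a_k=G\theta_k(L)RS_1$ and $b_l=S_2R\theta_l(L)G$. Since $(\theta_k(z)-\theta_k(L))R(z)$ is in $H^2$ of the lower half-plane, $a_k$ and $b_k$ are the Riesz projections of $\theta_ka$ and $\theta_kb$. Hence for $3/2\le p\le3$
\begin{equation}\label{pieces}
\|a_k\|_p^p+\|b_k\|_p^p\le C\int|\theta_k\Omega|^p\le C2^{k(p-2)}m_k.
\end{equation}
By \eqref{cald} with $\{p,q\}=\{3,3/2\}$,
\begin{equation}\label{far}
\|F_{kl}\|_1\le C2^{-|k-l|/3}(m_k+m_l).
\end{equation}

Let $N\ge2$ and $\lambda_0=2^{k+l}$. For $r=3/4$ and $r=5/4$, \eqref{cald} with $p=q=2r$ and \eqref{pieces} give
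\[
\int|F_{kl}|^r\le C\lambda_0^{r-1}(m_k+m_l).
\]
So the integral of $|F_{kl}|$ over the set where $|F_{kl}|\notin[N^{-2}\lambda_0,N^2\lambda_0]$ is at most $CN^{-1/2}(m_k+m_l)$. On the remaining set we apply Lemma~\ref{weak} to each of the $O(\log N)$ dyadic levels. This gives
\[
\|F_{kl}\|_1\le C(\log N)\bigl(N^{-1/2}(m_k+m_l)+N^2(g_k+g_l)\bigr).
\]
Use this when $|k-l|\le\frac32\log_2N$, and \eqref{far} otherwise. Summing,
\[
\|F[G,G]\|_1\le C(\log N)^2(N^{-1/2}\Lambda+N^2\eta)\le C(N^{-1/3}\Lambda+N^3\eta).
\]
Choose $N$ comparable to $(\Lambda/\eta)^{3/10}$.
\end{proof}

\begin{theorem}\label{ineq}
Let $A,B$ be Hermitian matrices, let $W$ be any matrix, and let $f$ be real with Lipschitz constant at most $1$. With $\eta=|B-A|_1\|W\|$,
\[
|\Tr((f(B)-f(A))W)|\le C\eta^{1/10}\bigl(\eta+|[A,W]|_1\bigr)^{9/10}.
\]
\end{theorem}

\begin{proof}
Normalize $\|W\|=1$. By comparing both $A$ and $B$ with $A+(B-A)_++\ve I$, we may assume that $V=B-A$ is positive and invertible. By approximation we may assume $f'\in C_0(\bR)$. Put $A_t=A+tV$ and
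\[
\ell(f)=\Tr((f(B)-f(A))W)-\int_0^1\Tr(Vf'(A_t)W)\,dt.
\]
The integral is at most $\eta$ in modulus. For $r_z(x)=(x-z)^{-1}$ and $R_t=(A_t-z)^{-1}$ we have $\frac{d}{dt}R_t=-R_tVR_t$, so
\[
\ell(r_z)=\int_0^1\Tr(VR_t[R_t,W])\,dt=-\int_0^1\Tr(VR_t^2[A_t,W]R_t)\,dt.
\]
If $\im z>0$, the integrand is analytic near $\{\im t\le0\}$. We may therefore integrate along the broken line through $0$, $(1-i)/2$, $1$. There, with $s=|\im t|$, Lemma~\ref{strong} applies to $L=A_t$ and $G=(sV)^{1/2}$, with $\Lambda\le|[A,W]|_1+2\eta$. It shows that the integrand is the $z$-derivative of an $H^1$ function of norm at most
\[
Cs^{-9/10}\eta^{1/10}(\eta+|[A,W]|_1)^{9/10}.
\]
This bound is integrable along the path. So $\ell(r_z)=-\Xi_+'(z)$, where $\Xi_+$ is in $H^1$ of the upper half-plane and its norm satisfies the asserted bound. Using $L=-A_t$ with $\im t>0$, we get in the same way $\ell(r_z)=-\Xi_-'(z)$ for $\im z<0$. By Cauchy's formula,
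\[
\ell(f)=\frac1{2\pi i}\int_{\bR}f'(x)(\Xi_+(x)-\Xi_-(x))\,dx
\]
for all $f=r_z$. The $r_z'$ span a dense subspace of $C_0(\bR)$, so this holds whenever $f'\in C_0(\bR)$.
\end{proof}

\section{The case of a monotone function}

We first dualize the trace inequality and then integrate the result along a path of functions.

\begin{theorem}\label{dec}
Let $A,B$ be Hermitian operators with $B-A\in\sC_1$. Let $f$ be real with Lipschitz constant at most $1$, and let $0<\ve\le1$. Then
\[
f(B)-f(A)=[B,Z]+S,
\]
where $Z^*=-Z$, $\|Z\|\le\ve$ and $|S|_1\le C\ve^{-9}|B-A|_1$, with $C$ absolute.
\end{theorem}

\begin{proof}
For matrices, Theorem~\ref{ineq} and Young's inequality give
\[
|\Tr((f(B)-f(A))W)|\le\ve|[B,W]|_1+C\ve^{-9}|B-A|_1\|W\|.
\]
The right side is the support function of the compact convex set of all $[B,Z]+S$ obeying the two norm bounds. So $f(B)-f(A)$ lies in this set. Taking Hermitian parts makes $Z$ skew-Hermitian.

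In general, compress $A$ and $B$ to an increasing sequence of finite dimensional subspaces with dense union. The compressions and their continuous functions converge strongly. Take weak limit points of the corresponding $Z$ and $S$.
\end{proof}

In particular, if $B$ has an orthonormal eigenbasis, the diagonal of $f(B)-f(A)$ in that basis is absolutely summable.

\begin{proposition}\label{mono}
Given $M$ and $0<\ve\le1$, there is $c=c(M,\ve)$ with the following property. If $h:\bR\to\bR$ is $M$-bi-Lipschitz, $T=T^*$, and $X\in\sE(T;\sC_1)$ is a Hermitian contraction, then there is $X'$ with
\[
\|X'-X\|\le2\ve,\qquad |[h(T),X']|_1\le c\,|[T,X]|_1.
\]
\end{proposition}

\begin{proof}
We may assume $h$ increasing. We first show that for Hermitian $A,B$ with $B-A\in\sC_1$ there is $V$ with
\begin{equation}\label{V}
\|V-I\|\le\ve,\qquad |h(A)V-Vh(B)|_1\le c_1|B-A|_1,
\end{equation}
where $c_1=c_1(M,\ve)$. By the limit argument above, it suffices to treat matrices.

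For $0\le j\le N$ put $h_j=\mathrm{id}+\frac jN(h-\mathrm{id})$ and $v_j=(h-\mathrm{id})\circ h_j^{-1}$. The $v_j$ have Lipschitz constants at most $M^2$. We define unitaries $U_j$ recursively, with $U_0=I$. Put $A_j=h_j(A)$ and $B_j=U_jh_j(B)U_j^*$. By Theorem~\ref{dec},
\[
v_j(B_j)-v_j(A_j)=[B_j,Z_j]+S_j,
\]
with $Z_j^*=-Z_j$, $\|Z_j\|\le\ve$ and $|S_j|_1\le c_2|B_j-A_j|_1$, where $c_2=c_2(M,\ve)$. Set $U_{j+1}=e^{Z_j/N}U_j$. Then
\[
\begin{aligned}
A_{j+1}&=A_j+N^{-1}v_j(A_j),\\
B_{j+1}&=B_j+N^{-1}(v_j(B_j)-[B_j,Z_j])+O(N^{-2}),
\end{aligned}
\]
with an error uniform in $j$. Thus $B_{j+1}-A_{j+1}=B_j-A_j+S_j/N+O(N^{-2})$. It follows that
\[
|B_N-A_N|_1\le e^{c_2}|B-A|_1+O(1/N),\qquad \|U_N-I\|\le\ve.
\]
Any limit point $V$ of the $U_N$ as $N\to\infty$ satisfies \eqref{V}.

Now let $U=X/2+i(I-X^2/4)^{1/2}$. This is unitary and $|[T,U]|_1\le C|[T,X]|_1$. Apply \eqref{V} to $A=T$ and $B=UTU^*$. Since $[h(T),VU]=(h(A)V-Vh(B))U$, we can take $X'=2\re(VU)$.
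\end{proof}

\section{The case of an arbitrary spectrum}

A bi-Lipschitz function on a disconnected set may permute and reverse pieces of it at all scales, so it cannot be joined to the identity as above. We shall cut the operator into parts on which the function is essentially monotone. In this section $T=T^*$, $K=\sigma(T)$, and $h:K\to\bR$ is $M$-bi-Lipschitz. Constants $C$ depend only on $M$.

For $r\in2^{\mathbb Z}$, an \emph{$r$-component} is a maximal subset of $K$ whose points are joined by chains in $K$ with steps $<r$. Distinct $r$-components are at distance $\ge r$. Put $N=4M^4$. An $r$-component is \emph{long} if its diameter exceeds $Nr$, and \emph{short} otherwise.

Fix $r_0\in2^{\mathbb Z}$ with $r_0>\diam K$. A \emph{block} $J$ is a short $r$-component with $r\le r_0$, together with the label $r_J=r$. Write $J'\le J$ if $J'\subset J$ and $r_{J'}\le r_J$. The blocks form a tree with root $(K,r_0)$. Its $k$-th generation $\sG_k$ consists of pairwise disjoint sets. Put $c_J=\max J$ and $P_J=E(J)$.

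The intervals $(c_J+r_J/2,c_J+r_J)$ are pairwise disjoint, because such an interval lies in the gap of $K$ with left endpoint $c_J$. This has two consequences. First, the masses $r_J$ at the points $z_J=c_J+ir_J$ form a Carleson measure. Second, $s(J)=\sum_{J'\le J}r_{J'}$ is at most $2(N+1)r_J$. The sum of $s(J')$ over the children $J'$ of $J$ is $s(J)-r_J\le\gamma s(J)$, where $\gamma=1-1/(2N+2)$. Hence for $J\in\sG_k$
\begin{equation}\label{pack}
\sum\{r_{J'}\mid J'\le J,\ J'\in\sG_{k+m}\}\le C\gamma^mr_J.
\end{equation}

\begin{lemma}\label{geom}
For every block $J$ there is an $M$-bi-Lipschitz $h_J:\bR\to\bR$ so that $|h-h_J|\le Cr_{J'}$ on each child $J'$ of $J$, and $h=h_J$ on the rest of $J$.
\end{lemma}

\begin{proof}
For $x\in J$ let $\rho(x)=r_{J'}$ if $x$ is in a child $J'$, and $\rho(x)=0$ otherwise. Thus the $r$-component of $x$ is long whenever $\rho(x)<r<r_J$.

Define the \emph{sign} of a component $D$ to be that of $h(\max D)-h(\min D)$. If $x<y$ lie in an $r$-component $D$ and $y-x\ge M^2r$, then $h(y)-h(x)$ has the sign of $D$. Indeed, move $x$ and $y$ to the ends of $D$ in steps $<r$. Each step changes the difference by less than $Mr$, while its modulus stays $\ge Mr$. In particular, a long $r$-component has the same sign as the $2r$-component containing it.

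If $J$ is a single point the lemma is trivial. Otherwise we may assume that $J$ has positive sign. Then so does the $r$-component of $x\in J$ whenever $\rho(x)<r\le r_J$. We claim that for $x,y\in J$
\begin{equation}\label{orient}
y-x>N(\rho(x)+\rho(y))\ \Longrightarrow\ h(y)>h(x).
\end{equation}

Choose $r\in2^{\mathbb Z}$ with $M^2r\le y-x<2M^2r$. Then $r>\rho(x)$. If $r\ge r_J$, or if $x$ and $y$ are in the same $r$-component, the claim follows from the preceding remarks. Otherwise the $r$-component $D$ of $x$ is long and lies to the left of $y$.

Choose $r'\in2^{\mathbb Z}$ with $r/(2M^2)<r'\le r/M^2$. Then $r'>\rho(y)$, so the $r'$-component $D'$ of $y$ is long. The set $h(D')$ is connected by steps $<r/M$ and has distance $\ge r/M$ from $h(D)$. Hence it lies in one complementary interval of $h(D)$. Its diameter exceeds $Mr$, while the bounded complementary intervals have length $<Mr$. So $h(y)$ lies on one side of all of $h(D)$, and $h(y)-h(x)$ has the sign of $h(y)-h(\min D)$.

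Finally, $D$ and $y$ lie in one $r''$-component for some $r''$ with $r\le r''\le\min(r_J,4M^2r)$. Since $y-\min D>Nr\ge M^2r''$, this sign is positive. This proves \eqref{orient}.

Let $\psi(t)=\min(t/M,Mt)$. By \eqref{orient}, for all $x,y\in J$
\[
h(x)-h(y)\ge\psi(x-y)-2MN(\rho(x)+\rho(y)).
\]
So $h_J(x)=\sup_{y\in J}\bigl(h(y)-2MN\rho(y)+\psi(x-y)\bigr)$ has slopes in $[1/M,M]$ and satisfies $|h_J-h|\le2MN\rho$ on $J$.
\end{proof}

The next lemma says that $X$ nearly preserves each block once a few vectors have been removed.

\begin{lemma}\label{local}
Let $X\in\sE(T;\sC_1)$ be a Hermitian contraction and let $\delta>0$. There are closed subspaces $\sN_J(\delta)\subset P_J\sH$, of codimensions $n_J(\delta)$, so that
\[
\sum_Jr_Jn_J(\delta)\le C\delta^{-1}|[T,X]|_1,
\]
and so that for every finite family of disjoint blocks and all $\xi_J\in\sN_J(\delta)$
\[
\Bigl\|\sum_J(I-P_J)X\xi_J\Bigr\|^2\le C\delta\sum_J\|\xi_J\|^2.
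\]
\end{lemma}

\begin{proof}
Let $G=(|[T,X]|+|[T,X^2]|)^{1/2}$. Then $|G|_2^2\le3|[T,X]|_1$, and $[T,X^i]=GC_iG$ with $\|C_i\|\le1$ for $i=1,2$. Put $R(z)=(T-z)^{-1}$ and $B_J=r_J^{1/2}GR(z_J)$. Let $\nu_J(t)$ be the number of eigenvalues $>t$ of $B_JB_J^*$. We first show that
\begin{equation}\label{count}
\sum_Jr_J\nu_J(t)\le C|G|_2^2/t.
\end{equation}

On the upper half-plane let $\Phi=t^{-1}GRG$ and $\Psi=I-(I-i\Phi)^{-1}$. From $\im\Phi\ge0$ we get $\Psi^*\Psi\le\re\Psi$. The nonnegative harmonic function $\re\Tr\Psi$ is asymptotic to $|G|_2^2/(ty)$ at $iy$ as $y\to\infty$. So $\Psi$ is in the $\sC_2$-valued $H^2$, with squared norm at most $\pi|G|_2^2/t$.

At a fixed point $z$, we have $\|\Psi w\|\le\|w\|/3$ on a subspace of codimension at most $9|\Psi|_2^2$. For such $w$ and $v=(I-\Psi)w$ we have $\|\Phi v\|=\|\Psi w\|\le\|v\|/2$. Since $\im\Phi(z_J)=B_JB_J^*/t$, it follows that $\nu_J(t)\le9|\Psi(z_J)|_2^2$. Carleson's embedding theorem now gives \eqref{count}.

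Let $\Gamma_J$ be the boundary of the complex $r_J/3$-neighbourhood of the convex hull of $J$. On $\Gamma_J$ the function $u(z)=(T-z_J)R(z)$ is bounded by $C$ and has Lipschitz constant at most $C/r_J$. For $m\ge0$ let $F_m$ be the spectral projection of $B_J^*B_J$ for $(2^m\delta,2^{m+1}\delta]$. Choose a $2^{-2m/3}r_J$-net in $\Gamma_J$ with at most $C2^{2m/3}$ points. Let $\sL_J$ be the space of $\xi\in\sH$ with $F_mu(z)\xi=0$ for all $m$ and all $z$ in the $m$-th net. For $\xi\in\sL_J$ and $z\in\Gamma_J$,
\begin{equation}\label{smallG}
r_J\|GR(z)\xi\|^2=\|B_Ju(z)\xi\|^2\le C\delta\sum_{m\ge0}2^m2^{-4m/3}\|\xi\|^2\le C\delta\|\xi\|^2.
\end{equation}
The codimension of $\sL_J$ is at most $C\sum_m2^{2m/3}\nu_J(2^m\delta)$. Define
\[
\sN_J(\delta)=\{\xi\in P_J\sH\mid \xi,\ P_JX\xi,\ (I-P_J)X\xi\in\sL_J\}.
\]
The bound on the codimensions follows from \eqref{count}.

Put $\xi_J'=P_JX\xi_J$ and $\eta_J=(I-P_J)X\xi_J$. We have
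\[
\eta_J=[X,P_J]\xi_J=-\frac1{2\pi i}\int_{\Gamma_J}R(z)GC_1GR(z)\xi_J\,dz.
\]
Pairing with $\eta_J\in\sL_J$ and using \eqref{smallG}, we get $\|\eta_J\|^2\le C\delta\|\xi_J\|^2$. For disjoint $J,J'$,
\[
\langle\eta_J,\eta_{J'}\rangle=\langle X^2\xi_J,\xi_{J'}\rangle-\langle X\xi_J,\xi'_{J'}\rangle-\langle X\xi'_J,\xi_{J'}\rangle.
\]
It remains to bound $\sum_{J\ne J'}\langle X^i\alpha_J,\beta_{J'}\rangle$ for $\alpha_J,\beta_J\in\sL_J\cap P_J\sH$. Cauchy's theorem gives
\[
\langle X^i\alpha_J,\beta_{J'}\rangle=\frac1{(2\pi\sqrt{-1})^2}\int_{\Gamma_J}\int_{\Gamma_{J'}}\frac{\langle C_iGR(z)\alpha_J,GR(\bar\zeta)\beta_{J'}\rangle}{\zeta-z}\,d\zeta\,dz.
\]
Here $|\zeta-z|$ is comparable to $|c_{J'}-c_J|\ge\max(r_J,r_{J'})$. Replacing $\zeta-z$ by $c_{J'}-c_J$ and using \eqref{smallG}, we obtain
\[
\frac{\langle C_iG\alpha_J,G\beta_{J'}\rangle}{c_{J'}-c_J}+O\Bigl(\delta\|\alpha_J\|\|\beta_{J'}\|\frac{\sqrt{r_Jr_{J'}}\,(r_J+r_{J'})}{(c_J-c_{J'})^2}\Bigr).
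\]
Also $\|G\alpha_J\|^2\le C\delta r_J\|\alpha_J\|^2$ by integrating \eqref{smallG}, and likewise for $\beta_J$. The matrix $(\sqrt{r_Jr_{J'}}/(c_J-c_{J'}))_{J\ne J'}$ is bounded on $\ell^2$ by the Montgomery--Vaughan inequality \cite{MV}. The matrix in the error term is bounded by the Hardy--Littlewood maximal theorem, since the intervals of length $r_J$ centred at the $c_J$ are disjoint. So the sum is at most $C\delta(\sum\|\alpha_J\|^2)^{1/2}(\sum\|\beta_J\|^2)^{1/2}$.
\end{proof}

\begin{theorem}\label{main}
If $T$ is Hermitian and $h:\sigma(T)\to\bR$ is bi-Lipschitz, then
\[
\sA(h(T);\sC_1)=\sA(T;\sC_1).
\]
\end{theorem}

\begin{proof}
By symmetry it suffices to approximate a Hermitian contraction $X\in\sE(T;\sC_1)$ by elements of $\sE(h(T);\sC_1)$. Fix $0<\ve\le1$ and put $\delta_m=\ve^2(m+1)^{-4}$. Let $(e_k)_{k\ge1}$ be dense in $\sH$. For the root we may take $\sN_J(\delta)=\sH$ in Lemma~\ref{local}.

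For $J\in\sG_k$ let $Q_J$ be the projection onto the space of $\xi\in P_J\sH$ which are orthogonal to $e_1,\dots,e_k$ and which lie in $\sN_{J'}(\delta_m)$ whenever $J\le J'\in\sG_l$ and $0\le m\le k-l$. The $Q_J$ decrease along the tree. If $n_J$ is the rank of $\Pi_J=P_J-Q_J$, then by \eqref{pack}
\begin{equation}\label{sum}
\sum_Jr_Jn_J\le Cr_0\sum_kk\gamma^k+C\sum_m\gamma^m\sum_Jr_Jn_J(\delta_m)<\infty.
\end{equation}
If $g$ has Lipschitz constant at most $M$ on $J$, then
\begin{equation}\label{cut}
|[g(T),Q_J]|_1=|[(g(T)-g(c_J))P_J,\Pi_J]|_1\le Cr_Jn_J.
\end{equation}

Let $D_J=Q_J-\sum_{J'}Q_{J'}$, the sum being over the children of $J$. Let $Q^{(k)}$, $D^{(k)}$ and $X^{(k)}$ be the sums over $J\in\sG_k$ of $Q_J$, $D_J$ and $P_JXP_J$. Then $Q^{(0)}=I$ and $Q^{(k)}\downarrow0$, so the $D_J$ are orthogonal projections with sum $I$. By Lemma~\ref{local},
\[
\|(X-X^{(k)})Q^{(k+m)}\|\le C\ve(m+1)^{-2}.
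\]
Define a Hermitian block matrix $Y$ by
\[
D^{(k)}YD^{(k)}=D^{(k)}X^{(k)}D^{(k)},\qquad D^{(k)}YD^{(l)}=D^{(k)}X^{(k+1)}D^{(l)}\quad(k<l).
\]
The $m$-th diagonal of $X-Y$ has norm at most $C\ve(|m|+1)^{-2}$. So $Y$ is bounded and $\|X-Y\|\le C\ve$.

The off-diagonal part $Y_{\rm off}$ of $Y$ is the strongly convergent sum
\[
\sum_k(D^{(k)}Y_k+Y_k^*D^{(k)}),\qquad Y_k=\sum_{J\in\sG_{k+1}}\Pi_JXQ_J.
\]
Here $\|Y_k\|\le1$. The operator $\Pi_JXQ_J$ lives on $P_J\sH$ and has rank at most $n_J$, so its commutator with $h(T)$ has trace norm at most $Cr_Jn_J$. With \eqref{sum} and \eqref{cut}, this gives $[h(T),Y_{\rm off}]\in\sC_1$.

The diagonal part of $Y$ is $\sum_JD_JXD_J$, and
\[
\sum_J|[T,D_JXD_J]|_1\le|[T,X]|_1+2\sum_J|[T,D_J]|_1<\infty.
\]
Apply Proposition~\ref{mono} to $h_J$ and $D_JXD_J$. We get $X_J$ with $\|X_J-D_JXD_J\|\le2\ve$ and $\sum_J|[h_J(T),X_J]|_1<\infty$. Now
\[
\begin{aligned}
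|[h(T),D_JX_JD_J]|_1\le{}&|[h_J(T),X_J]|_1+C|[h_J(T),D_J]|_1\\
&+C|(h-h_J)(T)D_J|_1.
\end{aligned}
\]
The middle terms are summable by \eqref{sum} and \eqref{cut}. For a child $J'$ of $J$ we have $P_{J'}D_J=\Pi_{J'}D_J$. So by Lemma~\ref{geom} the last term is at most $C\sum_{J'}r_{J'}n_{J'}$, summed over the children, and these terms are summable too. Thus $Y_{\rm off}+\sum_JD_JX_JD_J$ is in $\sE(h(T);\sC_1)$ and is within $C\ve$ of $X$.
\end{proof}

\begin{corollary}\label{rot}
Let $A,B$ be Hermitian with $A-B\in\sC_1$, and let $h$ be real and bi-Lipschitz on $\sigma(A)\cup\sigma(B)$. For every $\ve>0$ there is a unitary $U$ with $\|U-I\|<\ve$ and $h(A)-Uh(B)U^*\in\sC_1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $T=A\oplus B$ and the operator exchanging the two summands. A corner of an approximant is an operator $V$ close to $I$ with $h(A)V-Vh(B)\in\sC_1$. Take $U=V(V^*V)^{-1/2}$.
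\end{proof}

\section{Isomorphisms}

We now recover the invariants of $\tau$ from the abstract $C^*$-algebra. This works for any $\sJ$, which we omit from the notation. Let $\tau,\tau'$ be commuting tuples with perfect spectra $K,K'$. By (P2), a $*$-isomorphism $\alpha:\sQ(\tau)\to\sQ(\tau')$ \emph{induces} a homeomorphism $h:K\to K'$, determined by
\[
\alpha(p((g\circ h)(\tau)))=p(g(\tau')),\qquad g\in C(K').
\]

For closed $F\subset K$, let $\sA_F$ be the ideal of those $X\in\sA(\tau)$ for which $g(\tau)X$ is compact whenever $g\in C(K)$ vanishes on $F$. The \emph{support} of $p(X)$ is the smallest $F$ with $X\in\sA_F$. Let $\delta_F$ be a diagonal tuple on $\ell^2$ whose joint eigenvalues are dense in $F$, each having infinite multiplicity.

\begin{lemma}\label{min}
There is an isometry $V_F$ with $\tau V_F-V_F\delta_F\in\sC_1$. The projection $e_F=p(V_FV_F^*)$ has support $F$. It is Murray--von Neumann subequivalent to every projection of $\sQ(\tau)$ whose support contains $F$. Moreover $e_F\sQ(\tau)e_F\simeq\sQ(\delta_F)$, compatibly with the actions of $C(F)$.
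\end{lemma}

\begin{proof}
A projection $e\in\sQ(\tau)$ lifts to a projection in $\sA(\tau)$. By functional calculus it is therefore equivalent to $p(P)$ for a projection $P\in\sE(\tau)$. If $x$ is in the support of $e$, then $P\sH$ contains a weakly null sequence of unit vectors on which $\tau-x$ tends to $0$.

Suppose the support contains $F$, and let $(x_m)$ list the eigenvalues of $\delta_F$ with multiplicity. We can choose orthonormal $\xi_m\in P\sH$ with $\|(\tau-x_m)\xi_m\|\le2^{-m}$. This gives an isometry $V$ into $P\sH$ with $\tau V-V\delta_F\in\sC_1$. Let $V_F$ be such an isometry for $P=I$. Then $VV_F^*\in\sE(\tau)$ gives the subequivalence, and $X\mapsto V_FXV_F^*$ gives the isomorphism.
\end{proof}

\begin{lemma}\label{lip}
The homeomorphism induced by an isomorphism $\alpha$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $h$ is Lipschitz. If it is not, there are $x_k\ne y_k$, converging to a common point $z$, with
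\[
|h(x_k)-h(y_k)|\ge4^k|x_k-y_k|,\qquad |h(x_k)-h(z)|\ge|h(y_k)-h(z)|.
\]
Passing to a subsequence, we may assume that $|h(x_{k+1})-h(z)|$ is at most half of each nonzero number among $|h(x_k)-h(z)|$ and $|h(y_k)-h(z)|$. Let $F$ consist of $z$ and all the $x_k,y_k$. The distance $r_k$ from $h(x_k)$ to the rest of $h(F)$ is at least $4^{k-1}|x_k-y_k|$. Choose the least integers $n_k\ge1$ with $\phi(n_k)|x_k-y_k|\ge2^{-k}$. Then
\[
\sum_k\phi(n_k)|x_k-y_k|<\infty,\qquad r_k\phi(n_k)\to\infty.
\]

Let $\delta=\delta_F$ have all points of $F$ as eigenvalues, and let $E_k$ be the eigenprojection of $x_k$. Let $U$ be the direct sum of an identity operator and, for each $k$, of $n_k$ bilateral shifts. We take the basis vectors of these shifts in the eigenspace of $x_k$ for negative indices, and in that of $y_k$ for the other indices. Then $U\in\sE(\delta)$, and $E_kUE_k$ has index $n_k$ on $E_k\ell^2$.

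By Lemma~\ref{min}, $\alpha(e_F)$ is subequivalent to every projection with support $h(F)$, in particular to $e_{h(F)}$. So $\alpha$ gives an isomorphism $\beta$ of $\sQ(\delta)$ onto a corner $q\sQ(h(\delta))q$, which respects the actions of $C(F)$. Now $p(E_k)\sQ(\delta)$ and $p(E_k)\sQ(h(\delta))$ are both the Calkin algebra of $E_k\ell^2$. Hence $\beta$ maps this Calkin algebra onto a corner of itself. Being an isomorphism on $K_1$, it preserves the index up to sign.

Choose $X\in\sE(h(\delta))$ with $\|p(X)-(\beta(p(U))+1-q)\|<1$. Then $X$ is Fredholm and $E_kXE_k$ has index $\pm n_k$. There are $c>0$ and $d$ so that $X$ and $X^*$ are bounded below by $c$ on subspaces of codimension $d$. If $\xi\in E_k\ell^2$ and $E_kX\xi=0$, then
\[
\|[h(\delta),X]\xi\|=\|(h(\delta)-h(x_k))X\xi\|\ge r_k\|X\xi\|,
\]
where tuples are viewed as columns. The same holds for $X^*$. So one of the columns $[h(\delta),X]$, $[h(\delta),X^*]$ is bounded below by $cr_k$ on a subspace of dimension at least $n_k-d$. Its $\sJ$-norm is then at least $cr_k(\phi(n_k)-d)$. This tends to infinity, a contradiction.
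\end{proof}

Let $\sS$ be the closed ideal of $\sA(\tau)$ generated by $V_KV_K^*$, and let $\pi:\sA(\tau)\to\sA(\tau)/\sS$ be the quotient map. Then $\sS\supset\sK$. By Lemma~\ref{min}, $p(\sS)$ is the smallest closed ideal of $\sQ(\tau)$ containing a projection with support $K$. It is therefore preserved by isomorphisms.

\begin{lemma}\label{limit}
Let $(X_m)$ be a norm bounded sequence in $\sE(\tau)\cap\sK$ converging weakly to $X\in\sE(\tau)$. If $|[\tau,X_m-X]|_{\sJ}\to0$, then $X\in\sS$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts and convex combinations, we may assume that the $X_m$ are Hermitian and converge strongly. After passing to a subsequence, $B_m=X_{m+1}-X_m$ satisfies $\sum|[\tau,B_m]|_{\sJ}<\infty$ and $\|B_lB_m\|\le4^{-m}$ for $l\le m-2$.

From now on let $m$ run over the integers of one parity. By the Cotlar--Stein lemma, $Y=\sum B_m$ and $\sum B_m^2$ converge strongly. Also $Y^2-\sum B_m^2$ is compact. It suffices to show that $Y^2\in\sS$.

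Take a real $\psi\in C_c^\infty(\bR)$ with $\psi(t)=t$ near $0$, and put $B_m'=B_m-2^{-m}\psi(2^mB_m)$. These operators have finite rank, $\sum\|B_m-B_m'\|<\infty$ and $\sum|[\tau,B_m']|_{\sJ}<\infty$. Choose step functions $\tau_m$ of $\tau$, with values among the eigenvalues of $\delta_K$, so that $\|\tau-\tau_m\|\,|B_m'|_{\sJ}\le2^{-m}$. The row $R=(B_m')$ is bounded and intertwines $\bigoplus\tau_m$ with $\tau$ mod $\sJ$. Since $\bigoplus\tau_m$ is a direct summand of $\delta_K$, we may regard $R$ as defined on $\ell^2$. Then $RV_K^*\in\sE(\tau)$ and $RV_K^*=RV_K^*V_KV_K^*\in\sS$. Hence $RR^*\in\sS$, and $RR^*-Y^2$ is compact.
\end{proof}

\begin{lemma}\label{quot}
{\rm a)} A projection $P\in(\tau)'$ belongs to $\sS$ iff $P\le E_s$.

{\rm b)} For Borel $\omega$ the projection $\pi(E(\omega))$ is central. For closed $F$ we have $\pi(\sA_F)=\pi(E(F)\sA(\tau))$.

{\rm c)} If $X\in\sE(\tau)$ and $\Tr(Y[T_j,X])=0$ for all $j$ and all $Y\in(\tau)'\cap\sJ^*$, then $X\in(\tau)'+\sS$.

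{\rm d)} If $P\in(\tau)'$ is a projection with $P\le E_a$ and $\tau|P\sH$ has multiplicity one, then $\pi(P\sA(\tau)P)$ is commutative.
\end{lemma}

\begin{proof}
a) Lemma~\ref{limit} and $k_{\sJ}(\tau_s)=0$ give $E_s\in\sS$. Conversely, if $P\in\sS$, there are $X_i,Y_i\in\sE(\tau)$ with $\|P-\sum_{i=1}^mX_iV_KV_K^*Y_i\|<1$. The column $(V_K^*Y_i)$ is bounded below on $P\sH$. The isometry $W$ in the polar decomposition of its restriction to $P\sH$ intertwines $\tau|P\sH$ with $\delta_K\otimes I_m$ mod $\sJ$. Let $F_l\uparrow I$ be finite rank projections commuting with $\delta_K\otimes I_m$. Then $W^*F_lW\uparrow I$ and $|[\tau,W^*F_lW]|_{\sJ}\to0$. So $P\le E_s$.

b) Choose continuous $0\le g_m\le1$ with $g_m(\tau)\to E(\omega)$ strongly. For $X\in\sE(\tau)$, Lemma~\ref{limit} applied to $[g_m(\tau),X]$ gives $[E(\omega),X]\in\sS$. If $\omega=K\setminus F$, we can take the $g_m$ to vanish on $F$. For $X\in\sA_F\cap\sE(\tau)$, the same lemma applied to $g_m(\tau)X$ gives $E(K\setminus F)X\in\sS$.

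Such $X$ are dense in $\sA_F$. To see this, approximate a Hermitian element of $\sA_F$ within $\ve$ by a Hermitian element of $\sE(\tau)$. Then apply a smooth function which vanishes on $[-\ve,\ve]$ and is within $2\ve$ of the identity. The inclusion $E(F)\sA(\tau)\subset\sA_F$ is clear.

c) Let $\Phi_m$ be the average of $\operatorname{Ad}e^{it\cdot\tau}$ over $t\in[0,m]^n$. By the Hahn--Banach theorem, $[T_j,X]$ lies in the closed span in $\sJ$ of the elements $e^{it\cdot\tau}De^{-it\cdot\tau}-D$, $D\in\sJ$. Hence $|\Phi_m([T_j,X])|_{\sJ}\to0$. A subsequence of $\Phi_m(X)$ converges weakly to some $X_\infty\in(\tau)'$. Apply Lemma~\ref{limit} to $X-\Phi_m(X)\in\sJ$.

d) Let $X_1,X_2\in P\sE(\tau)P$ be Hermitian and put $X=[X_1,X_2]$. We check the hypothesis of c). For $Y\in(\tau)'$ we have $PYP=g(\tau)P$ with $g$ bounded Borel. If $\sJ\ne\sC_1$ and $Y\in\sJ^*$, this operator is compact. It is then zero, because $\tau_a$ has no eigenvectors.

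If $\sJ=\sC_1$, by weak$^*$ density it suffices to take $g$ a polynomial. The functional $Z\mapsto\Tr[T_j,Z]$ on $\sE(\tau)$ vanishes on $\sC_1$ and on commutators. Since $g(\tau)X-[g(\tau)X_1,X_2]\in\sC_1$, we get $\Tr(g(\tau)[T_j,X])=0$.

So by c) and b), $\pi(X)$ is central in $\pi(P\sA(\tau)P)$. By the Kleinecke--Shirokov theorem it is quasinilpotent. Being skew-Hermitian, it is zero.
\end{proof}

\begin{theorem}\label{class}
Let $\tau,\tau'$ be $n$-tuples of commuting Hermitian operators with perfect spectra, where $n\ge1$. For a homeomorphism $h:\sigma(\tau)\to\sigma(\tau')$ the following are equivalent.

{\rm (i)} $h$ is induced by a $*$-isomorphism $\sQ(\tau;\sC_n^-)\to\sQ(\tau';\sC_n^-)$.

{\rm (ii)} $h$ is bi-Lipschitz and $mac(\tau')\circ h=mac(\tau)$ a.e.\ on $\sigma(\tau)$.

{\rm (iii)} $h$ is induced by a $*$-isomorphism which is implemented by a unitary operator.
\end{theorem}

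\begin{proof}
(i) $\Rightarrow$ (ii). By Lemma~\ref{lip}, $h$ is bi-Lipschitz. Let $F$ be closed and $m\ge0$. We claim that $\tau_a$ has multiplicity $\le m$ on $F$ iff $\pi(\sA_F)$ contains no copy of the algebra of $(m+1)\times(m+1)$ matrices.

If the multiplicity is $\le m$, then $E(F)E_a$ is a sum of at most $m$ projections as in Lemma~\ref{quot}~d). Each of them has rank $\le1$ in every irreducible representation of $\pi(\sA_F)$. By a) and b) their sum is the unit of $\pi(\sA_F)$, so these representations have dimension $\le m$. Otherwise $(\tau)'E(F)E_a$ contains a copy of the matrix algebra, and $\pi$ is injective on it by a). This proves the claim.

The isomorphism carries $\pi(\sA_F)$ onto the corresponding algebra for $\tau'$ and $h(F)$. So $mac(\tau)\le m$ a.e.\ on $F$ iff $mac(\tau')\le m$ a.e.\ on $h(F)$. Since $h$ and $h^{-1}$ preserve null sets, inner regularity gives (ii).

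(ii) $\Rightarrow$ (iii). Put $\tau_1=\tau_a\oplus\delta_K$. By (P3), $\tau$ is unitarily equivalent mod $\sC_n^-$ to $\tau\oplus\delta_K$, and hence to $\tau_1$. By (ii), $h(\tau_a)$ is unitarily equivalent to $\tau_a'$. So in the same way $h(\tau_1)$ is unitarily equivalent to $\tau'$ mod $\sC_n^-$. Finally
\[
\sA(\tau_1;\sC_n^-)=\sA(h(\tau_1);\sC_n^-),
\]
by Theorem~\ref{main} if $n=1$ and by (P4) if $n\ge2$. Composing the unitary equivalences gives (iii).

(iii) $\Rightarrow$ (i) is trivial.
\end{proof}

For example, let $T$ be multiplication by $x$ on $L^2([0,1])$, the simplest case considered in \cite{V6}. The automorphisms of $\sE/\sK(T;\sC_1)$ induce on the centre precisely the bi-Lipschitz homeomorphisms of $[0,1]$. By Theorem~\ref{main}, the unitaries given by these changes of variable normalize $\sE(T;\sC_1)+\sK$, although in general they do not normalize $\sE(T;\sC_1)$.

\section{The case of a pair of operators}

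We end by showing that the trace-class results do not extend to bi-Lipschitz maps into the plane.

\begin{theorem}\label{plane}
There are a perfect compact set $K\subset[0,1]$ of positive measure and a Lipschitz function $f:K\to\bR$ with the following property. If $T$ is multiplication by $x$ on $L^2(K)$ and $\tau=(T,f(T))$, then $\sQ(\tau;\sC_1)$ and $\sQ(T;\sC_1)$ are not isomorphic.
\end{theorem}

\begin{proof}
Let $\Delta(x)=\operatorname{dist}(x,\mathbb Z)$ and let $m$ be a large integer. Put
\[
f(x)=\sum_{k\ge1}k^{-1}2^{-mk}\Delta(2^{mk}x),
\]
with partial sums $f_k$. The $f_k'$ form an $L^2$-bounded martingale. So there is a compact set $K$ of positive measure, free of dyadic rationals, on which $\sup_k|f_k'|\le C_0$. We may assume that $K$ is the support of Lebesgue measure restricted to $K$. Comparing $f$ with $f_{k-1}$ at distances of order $2^{-mk}$ shows that $f$ is Lipschitz on $K$.

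We claim that if $F\subset K$ has positive measure, then the operator $S_F$ with kernel $f^{[1]}$ on $F\times F$ is not trace-class. For a dyadic interval $J$ of length $2^{-mk}$, let $u_J,v_J$ be the normalized Haar functions of its first and third quarters. On the product of these quarters, $f^{[1]}$ is the sum of three terms. They are the constant slope of $f_{k-1}$ on $J$, a rescaled copy of $k^{-1}\Delta^{[1]}$, and a term of size $O(2^{-m}/k)$. The mixed derivative of $\Delta^{[1]}$ has constant nonzero sign on $(0,\frac14)\times(\frac12,\frac34)$. Hence, if $m$ is large and $F$ has density close enough to $1$ in $J$,
\[
|\langle S_Fu_J,v_J\rangle|\ge c|J|/k-C_0|\langle\chi_F,u_J\rangle\langle\chi_F,v_J\rangle|,
\]
where $c>0$ and the density required are absolute. For all large $k$ these intervals have total length at least $|F|/2$. The last terms are summable by Bessel's inequality. So $\sum_J|\langle S_Fu_J,v_J\rangle|=\infty$, which proves the claim.

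Let $X\in\sE(\tau;\sC_1)$. Write the kernel of $[T,X]$ as $s(x,y)=\langle a(x),b(y)\rangle$ with $a,b\in L^2(K;\ell^2)$. Represent the kernel $s_1$ of $[f(T),X]$ in the same way. Then $s_1=f^{[1]}s$ a.e.

Suppose $s(x,x)\ne0$ on a set of positive measure. On a smaller set $F$ of positive measure, $a$ and $b$ are so close to constants that $s$ is an invertible Schur multiplier on $F\times F$. Then $S_F$ is trace-class, contrary to the claim. So $s(x,x)=0$ a.e. Since $|s_1|\le C|s|$ a.e., Lusin's theorem gives $s_1(x,x)=0$ a.e.\ as well.

This is the hypothesis of Lemma~\ref{quot}~c). Thus $\pi(\sA(\tau))=\pi(L^\infty(K))$. Consequently every nonzero closed ideal of $\pi(\sA(\tau))$ contains a nonzero $\pi(\sA_F)$ with $F$ closed. This property is preserved by isomorphisms of the algebras $\sQ$. We show that it fails for $T$.

By the Kato--Rosenblum theorem \cite{Ka}, the strong limits
\[
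\Psi_\pm(X)=\lim_{t\to\pm\infty}e^{itT}Xe^{-itT}
\]
exist for unitary $X\in\sE(T;\sC_1)$, and hence for all $X\in\sA(T;\sC_1)$. They define $*$-homomorphisms onto $L^\infty(K)$ which fix $L^\infty(K)$. They vanish on $\sS$. Indeed, $T$ is a trace-class perturbation of an operator which commutes with $V_KV_K^*$ and is diagonal on its range, so $V_KV_K^*e^{-itT}\to0$ strongly.

The compression to $L^2(K)$ of the Riesz projection has rank one commutator with $T$. One of $\Psi_\pm$ maps it to $0$ and the other maps it to $I$. The kernel of the first is therefore a nonzero ideal of $\pi(\sA(T;\sC_1))$, and it contains no nonzero $\pi(E(F))$.
\end{proof}

Thus for tuples the $C^*$-algebra mod trace-class sees more than the Lipschitz structure of the spectrum and the multiplicity function. We do not know a description of this finer structure.

\end{document}
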